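\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}
\title{Two Killing vector fields and the S-curvature of homogeneous Finsler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Xu and Deng for the S-curvature of a homogeneous Finsler space. The proof uses two Killing vector fields. In coordinates where the first is a coordinate field, the formula is the Killing equation of the second, evaluated at one tangent vector. We also recover the Killing frame formulas for the geodesic spray and the S-curvature, the vanishing of isotropic S-curvature, and Deng's formula for Randers spaces.
\end{abstract}

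\section{Introduction}
The S-curvature of a Finsler space, which goes back to Z.~Shen \cite{Sh1}, is the rate of change of the distortion along geodesics. On a homogeneous space $G/H$ it is determined by the Lie bracket and one Minkowski norm. M.~Xu and S.~Deng \cite{XD} made this explicit. For any linear decomposition $\mathfrak{g}=\mathfrak{h}+\mathfrak{m}$ and any nonzero $y\in\mathfrak{m}$, they proved that at $x=eH$,
\[
S(x,y)=\langle [y,\nabla^{g_{ij}}\ln\sqrt{\det(g_{pq})}(y)]_\mathfrak{m},y\rangle_y .
\]

The purpose of this note is to obtain this formula directly from the definitions. The proof in \cite{XD} first rewrites the geodesic spray in a frame of Killing vector fields. Each of its three terms is expanded by means of the transition functions between the frame and a coordinate system, and the derivatives of these functions are then cancelled or collected into brackets. A second approach expresses $S$ through the trace of a connection operator. It is due to L.~Huang \cite{Hu}, who used a reductive decomposition, local invariant frames and the Nomizu connection. Xu \cite{Xu1,Xu2,Xu3} extended it to homogeneous sprays, using invariant frames on $TG$, parallel translations and submersions. These theories also yield other curvatures.

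For the S-curvature, no frame, connection or preliminary formula for the spray is needed. We take a Killing vector field $Y$ whose value at $x$ is $y$, and a Killing vector field $Z$ whose value at $x$ is the gradient appearing above. In coordinates with $Y=\partial_{x^1}$, the mixed derivatives in the spray vanish at $(x,y)$, and $S(x,y)$ is just the first of the two terms in the Killing equation of $Z$. The second term is the bracket. The whole calculation is the line (\ref{chain}) below.

The choice of coordinates is not new. Deng and Xu used it in \cite[Lemma 3.1]{DX} to show that $\nabla^Y_YY$ is the $g_Y$-gradient of $-\frac12F^2(Y)$, and the third equality of (\ref{chain}) is their observation. The derivative of the length of a Killing vector field is related to brackets in \cite[Section 4]{DX} for Randers metrics, and in \cite[Section 4.2]{XDHH} in order to find orbits which are geodesics. Along such geodesics $S$ vanishes, as shown by D.~Latifi \cite{La}. What we add is that the same coordinates, with the above choice of $Z$, give the S-curvature in every direction. None of these results is assumed below.

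Section 2 contains the definitions. In Section 3 we carry out the calculation on an arbitrary Finsler space, and in Section 4 we state the result in Lie algebra terms. Section 5 treats Randers spaces.

\section{Preliminaries}
We use the standard notions of Finsler geometry, as in \cite{Sh2}. Let $(M,F)$ be a Finsler space of dimension $n$ and put $L=\frac12F^2$. Thus $L$ is positive and smooth on $TM\backslash 0$ and positively homogeneous of degree 2. In standard local coordinates $x=(x^i)$, $y=y^i\partial_{x^i}$, the matrix $g_{ij}=L_{y^iy^j}$ is positive definite. It defines the inner product $\langle v,w\rangle_y=g_{ij}v^iw^j$ on $T_xM$, and Euler's identity gives
\begin{equation}\label{euler}
\langle v,y\rangle_y=v^iL_{y^i}.
\end{equation}

The geodesic spray is the vector field on $TM\backslash 0$ given by the Euler--Lagrange equations of $L$:
\begin{equation}\label{spray}
\mathbf{G}=y^j\partial_{x^j}+a^j\partial_{y^j},\qquad
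g_{ij}a^j=L_{x^i}-y^jL_{x^jy^i}.
\end{equation}
The distortion and the S-curvature are
\begin{equation}\label{defS}
\tau=\ln\frac{\sqrt{\det(g_{pq})}}{\sigma(x)},\qquad
S=\mathbf{G}(\tau)=y^j\tau_{x^j}+a^j\tau_{y^j},
\end{equation}
where $\sigma(x)=\mathrm{Vol}(B^n)/\mathrm{Vol}\{(y^i)\in\mathbb{R}^n\mid F(x,y)<1\}$ is the Busemann--Hausdorff density and $B^n$ is the Euclidean unit ball. The objects $\mathbf{G}$, $\tau$ and $S$ do not depend on the coordinates.

We write $\nabla\tau(y)\in T_xM$ for the gradient at $y$ of the function $\tau(x,\cdot)$ with respect to $\langle\cdot,\cdot\rangle_y$, so that
\begin{equation}\label{grad}
\tau_{y^j}=(\nabla\tau(y))^ig_{ij}.
\end{equation}
In any basis of $T_xM$, the functions $\tau(x,\cdot)$ and $\ln\sqrt{\det(g_{pq})}$ differ by a constant. Hence $\nabla\tau(y)$ is the vector denoted by $\nabla^{g_{ij}}\ln\sqrt{\det(g_{pq})}(y)$ in \cite{XD}.

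A vector field $X=X^i\partial_{x^i}$ is a Killing vector field if its local flow $\rho_t$ preserves $F$. The induced flow on $TM$ is $(x,y)\mapsto(\rho_t(x),y^j\partial_{x^j}\rho_t(x))$. Its derivative at $t=0$ is the vector field $\tilde X=X^i\partial_{x^i}+y^j(\partial_{x^j}X^i)\partial_{y^i}$. So the Killing equation $\tilde X(L)=0$ reads
\begin{equation}\label{killing}
X^iL_{x^i}+y^j(\partial_{x^j}X^i)L_{y^i}=0.
\end{equation}

\section{Killing vector fields, S-curvature and the geodesic spray}
In this section $(M,F)$ need not be homogeneous.

\begin{theorem}\label{two-fields}
Let $Y$ and $Z$ be Killing vector fields defined near $x\in M$, with $Y(x)=y\neq0$ and $Z(x)=\nabla\tau(y)$. Then
\[
S(x,y)=\langle [Z,Y](x),y\rangle_y.
\]
\end{theorem}
\begin{proof}
Since $Y(x)\neq0$, there is a coordinate cube around $x$ in which $Y=\partial_{x^1}$ (the flow box theorem, \cite[Theorem 9.22]{Le}). As $Y$ is a Killing vector field, $L$ does not depend on $x^1$. Hence neither do $g_{ij}$, $\sigma$ and $\tau$. At the point $(x,y)$ we have $y^j\partial_{x^j}=\partial_{x^1}$, so the terms $y^jL_{x^jy^i}$ in (\ref{spray}) and $y^j\tau_{x^j}$ in (\ref{defS}) vanish there. Using (\ref{defS}), (\ref{grad}), (\ref{spray}) and (\ref{killing}) in turn, we get at $(x,y)$
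\begin{equation}\label{chain}
S=a^j\tau_{y^j}=Z^ig_{ij}a^j=Z^iL_{x^i}=-(\partial_{x^1}Z^i)L_{y^i}=\langle [Z,Y](x),y\rangle_y.
\end{equation}
The last equality is (\ref{euler}), because $[Z,Y]=-(\partial_{x^1}Z^i)\partial_{x^i}$.
\end{proof}

\medskip
This is all that Section 4 requires. Before going on, we note that the Killing frame formulas \cite[Theorems 3.1 and 4.1]{XD} are also contained in (\ref{chain}). A Killing frame around $x$ consists of local Killing vector fields $X_1,\ldots,X_n$ which form a basis at each point. Define $c^k_{lj}$ by $[X_l,X_j](x)=c^k_{lj}X_k(x)$.

\begin{corollary}
Let $\{X_1,\ldots,X_n\}$ be a Killing frame around $x$, and let $y^i$, $g^{ij}$ and $I_i=[\ln\sqrt{\det(g_{pq})}]_{y^i}$ refer to this frame. Then for $y=y^iX_i(x)\neq0$,
\[
\mathbf{G}(x,y)=y^i\tilde X_i+\frac12g^{il}c^k_{lj}[F^2]_{y^k}y^j\partial_{y^i},\qquad
S(x,y)=\frac12g^{il}c^k_{lj}[F^2]_{y^k}y^jI_i.
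\]
\end{corollary}
\begin{proof}
Fix $y$ and put $Y=y^jX_j$, with constant coefficients. In the coordinates of the preceding proof $\tilde Y=\partial_{x^1}$. So by (\ref{spray}), $\mathbf{G}-\tilde Y$ is tangent to the fibre at $(x,y)$, where it is given by the vector $a=a^j\partial_{x^j}\in T_xM$. The last three equalities of (\ref{chain}) hold for every Killing vector field $Z$. Taking $Z=X_l$ and writing the result in the frame, we have
\[
\langle X_l(x),a\rangle_y=\langle [X_l,Y](x),y\rangle_y=\frac12c^k_{lj}[F^2]_{y^k}y^j.
\]
Raising the index $l$ gives the first formula. The second follows because, by the first equality of (\ref{chain}), $S(x,y)$ is the derivative of $\tau(x,\cdot)$ at $y$ in the direction $a$.
\end{proof}

\section{The S-curvature of a homogeneous Finsler space}
Let $F$ be a $G$-invariant Finsler metric on $M=G/H$, where $H$ is the isotropy subgroup at $x$, and let $\mathfrak{g}$ and $\mathfrak{h}$ be the Lie algebras of $G$ and $H$. Each $v\in\mathfrak{g}$ defines a Killing vector field $v^*(p)=\frac{d}{dt}|_{t=0}\exp(tv)\cdot p$. The flow of $v^*$ pulls $w^*$ back to $(\mathrm{Ad}(\exp(-tv))w)^*$, which gives the usual rule $[v^*,w^*]=-[v,w]^*$.

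Let $\mathfrak{m}$ be any linear complement of $\mathfrak{h}$ in $\mathfrak{g}$, not necessarily $\mathrm{Ad}(H)$-invariant. We identify $\mathfrak{m}$ with $T_xM$ by $v\mapsto v^*(x)$. Then for every $v\in\mathfrak{g}$, the vector $v^*(x)$ is the projection $v_\mathfrak{m}$ of $v$ to $\mathfrak{m}$ along $\mathfrak{h}$.

\begin{theorem}[Xu--Deng]\label{main}
For every nonzero $y\in\mathfrak{m}=T_xM$,
\[
S(x,y)=\langle [y,\nabla^{g_{ij}}\ln\sqrt{\det(g_{pq})}(y)]_\mathfrak{m},y\rangle_y.
\]
\end{theorem}
\begin{proof}
Put $z=\nabla\tau(y)\in\mathfrak{m}$ and apply Theorem \ref{two-fields} to $Y=y^*$ and $Z=z^*$, for which $[Z,Y](x)=[y,z]^*(x)=[y,z]_\mathfrak{m}$.
\end{proof}

\medskip
The S-curvature is called isotropic if $S=(n+1)c(x)F$ for a function $c$ on $M$. For completeness we include the application given in \cite{XD}, with the argument used there.

\begin{corollary}[Xu--Deng]
The S-curvature of a homogeneous Finsler space is isotropic if and only if it is identically zero.
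\end{corollary}
\begin{proof}
Suppose $S=(n+1)c(x)F$, and take any $x\in M$ as the base point. The function $\tau(x,\cdot)$ is constant on rays and the indicatrix is compact, so $\tau(x,\cdot)$ has a maximum at some $y\neq0$. There $\nabla\tau(y)=0$, and Theorem \ref{main} gives $S(x,y)=0$. Hence $c(x)=0$. For the converse take $c=0$.
\end{proof}

\medskip
In \cite{XD} this corollary is also combined with a quoted assertion, that Einstein metrics have constant S-curvature. That assertion is separate from the formula. We know it only for Randers metrics \cite{BR}, and we make no claim about general Einstein metrics.

\section{The case of a Randers space}
Finally we deduce the formula of Deng \cite{De}, which is recovered in \cite[Section 5]{XD} from the entries of $(g_{ij})$ and $(g^{ij})$. The inverse matrix can be avoided.

Let $F=\alpha+\beta$ be an invariant Randers metric on $G/H$. On $\mathfrak{m}$ we write $\alpha(y)=\sqrt{\langle y,y\rangle}$ and $\beta(y)=\langle y,u\rangle$ with $u\in\mathfrak{m}$. Fix $y\neq0$, evaluate $\alpha$ and $F$ at $y$, and put
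\[
\ell(v)=\frac{\langle v,y\rangle}{\alpha}+\langle v,u\rangle,\qquad
h(v,w)=\langle v,w\rangle-\frac{\langle v,y\rangle\langle w,y\rangle}{\alpha^2}.
\]
The differential of $F$ at $y$ is $\ell$ and its Hessian is $h/\alpha$, so
$\langle v,w\rangle_y=\frac{F}{\alpha}h(v,w)+\ell(v)\ell(w)$. Set $v'=v-\ell(v)y/F$. Since $h(y,\cdot)=0$ and $\ell(y)=F$, we have
\begin{equation}\label{randers}
\langle y,w\rangle_y=F\ell(w),\qquad \langle v',w\rangle_y=\frac{F}{\alpha}h(v,w).
\end{equation}

Let $e_1=y/\alpha,e_2,\ldots,e_n$ be an $\alpha$-orthonormal basis. The change to the basis $e_1,e_2',\ldots,e_n'$ has determinant 1. By (\ref{randers}), in the new basis $\langle\cdot,\cdot\rangle_y$ is diagonal, with entries $(F/\alpha)^2,F/\alpha,\ldots,F/\alpha$. This gives the well-known identity $\det(g_{pq})=(F/\alpha)^{n+1}$ in every $\alpha$-orthonormal basis. Thus $\tau(x,\cdot)$ equals $\frac{n+1}{2}\ln(1+\beta/\alpha)$ up to a constant, and its differential at $y$ is $\frac{n+1}{2F}h(u,\cdot)$. Comparing with (\ref{randers}), we find
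\[
\nabla\tau(y)=\frac{(n+1)\alpha}{2F^2}\,u'.
\]
As $[y,u']=[y,u]$, Theorem \ref{main} and (\ref{randers}) yield
\[
S(x,y)=\frac{(n+1)\alpha}{2F}\,\ell([y,u]_\mathfrak{m})
=\frac{n+1}{2F(y)}\Big(\alpha(y)\langle [y,u]_\mathfrak{m},u\rangle+\langle [y,u]_\mathfrak{m},y\rangle\Big),
\]
which is Deng's formula.

\begin{thebibliography}{99}
\bibitem{BR} D. Bao and C. Robles, Ricci and flag curvatures in Finsler geometry, in: A Sampler of Riemann--Finsler Geometry, MSRI Publ. 50, Cambridge Univ. Press, 2004, 197--259.
\bibitem{De} S. Deng, The S-curvature of homogeneous Randers spaces, Differential Geom. Appl. 27 (2009), 75--84.
\bibitem{DX} S. Deng and M. Xu, Clifford--Wolf translations of Finsler spaces, arXiv:1201.3714.
\bibitem{Hu} L. Huang, On the fundamental equations of homogeneous Finsler spaces, Differential Geom. Appl. 40 (2015), 187--208.
\bibitem{La} D. Latifi, Homogeneous geodesics in homogeneous Finsler spaces, arXiv:0706.3512.
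\bibitem{Le} J. M. Lee, Introduction to Smooth Manifolds, 2nd ed., Springer, 2013.
\bibitem{Sh1} Z. Shen, Volume comparison and its applications in Riemann--Finsler geometry, Adv. Math. 128 (1997), 306--328.
\bibitem{Sh2} Z. Shen, Lectures on Finsler Geometry, World Scientific, 2001.
\bibitem{Xu1} M. Xu, Left invariant spray structure on a Lie group, J. Lie Theory 32 (2022), 121--138.
\bibitem{Xu2} M. Xu, Parallel translations for a left invariant spray, arXiv:2109.05648.
\bibitem{Xu3} M. Xu, Submersion and homogeneous spray geometry, arXiv:2111.10558.
\bibitem{XD} M. Xu and S. Deng, Killing frames and S-curvature of homogeneous Finsler spaces, arXiv:1310.6455.
\bibitem{XDHH} M. Xu, S. Deng, L. Huang and Z. Hu, Even dimensional homogeneous Finsler spaces with positive flag curvature, arXiv:1407.3582.
\end{thebibliography}

\end{document}
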